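\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem*{teoA}{Theorem \ref{thm-universal}}
\newtheorem*{teoB}{Theorem \ref{thm-general}}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QZ}{\Q/\Z}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hnr}{H^3_{\mathrm{nr}}}

\title{The Noether Problem for the universal finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every finite $p$-group is a quotient of one of the groups obtained by truncating the lower $p$-central series of a free group. These universal groups have trivial Bogomolov multiplier. We prove that, for $p\geq 5$ and at least three generators, their complex fields of invariants are retract rational only in the abelian case. For $p=2,3$ we obtain the same conclusion outside eight values of the pair (prime, length). The obstruction is an unramified class of degree three, whose order grows exponentially with the length.
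\end{abstract}

Let $H$ be a finite group and let $V$ be a faithful complex representation of $H$. The Noether Problem asks whether the field $\C(V)^H$ is rational. A weaker property, independent of $V$, is retract rationality; it is equivalent to the existence of a generic Galois extension with group $H$ over $\C$ \cite{Sal-retract}. The answer is positive for abelian groups \cite{Fischer} and for the permutation representations of the symmetric groups. Scavia, Tschinkel and Zhang \cite{STZ} have recently added the alternating groups to this list.

The first negative answers over $\C$ are due to Saltman \cite{Sal-noether}. They are detected by the unramified Brauer group, which Bogomolov \cite{Bog} identified with a subgroup $B_0(H)$ of $H^2(H,\QZ)$. Colliot-Th\'el\`ene and Ojanguren \cite{CTO} introduced unramified cohomology in higher degree, and Peyre \cite{Peyre} found $p$-groups of class two with $B_0(H)=0$ for which
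\[
\Hnr(H):=\Hnr(\C(V)^H/\C,\QZ)
\]
is non-zero. Hoshi, Kang and Yamasaki \cite{HKY} studied this group for $|H|=p^5$ and small $p$.

For a group $F$, the lower $p$-central series is given by $P_1(F)=F$ and $P_{i+1}(F)=P_i(F)^p[P_i(F),F]$. We say that $F$ has \emph{length at most $c$} if $P_{c+1}(F)=1$. If $F_n$ is free of rank $n$, then
\[
U_{n,c}=F_n/P_{c+1}(F_n)
\]
is the \emph{universal $p$-group}: its quotients are exactly the $p$-groups with $n$ generators and length at most $c$. Realizability as a Galois group passes to quotients, so these groups are the natural test case for Noether's approach to the inverse Galois problem for $p$-groups. The proof of Shafarevich's theorem also runs through this series \cite[Chapter IX]{NSW}. The groups $U_{n,2}$ are the free central extensions of elementary abelian groups, whose Noether Problem was taken up by Bogomolov and Tschinkel \cite{BT}.

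The usual obstructions say nothing about $U_{n,c}$. Its Bogomolov multiplier is zero (Proposition \ref{pro-B0}). Peyre's classes are built from products of three characters of order $p$, and for $c\geq2$ all such products of independent characters vanish on $U_{n,c}$. Nevertheless the answer is negative. Set
\[
\delta=1 \ \text{ if $p$ is odd},\qquad \delta=2\ \text{ if } p=2 .
\]

\begin{teoA}
Let $n\geq 3$ and $c\geq 2$. If $p=3$, assume $c\neq 3$. If $p=2$, assume $c=8$ or $c\geq 10$. Then $\Hnr(U_{n,c})\neq 0$, and this group has an element of order at least $p^{\lfloor c/2\rfloor-\lfloor c/3\rfloor+1-\delta}$.

In particular, for $p\geq 5$ and $n\geq 3$, the field $\C(V)^{U_{n,c}}$ is retract rational if and only if $c=1$.
\end{teoA}

Apart from length three, this is a special case of a statement in which no freeness is assumed. Let $G(m)$ be the central extension of $(\Z/m)^3$ by $(\Z/m)^3$ in which each pair of the three generators spans a Heisenberg group of order $m^3$ (Definition \ref{def-groups}).

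\begin{teoB}
Let $H$ be a finite $p$-group of length at most $c$ which surjects onto $G(p^k)$, and set
\[
a=\lceil 3k/2\rceil-c-\lfloor c/3\rfloor+2-\delta .
\]
If $a\geq1$, then $\Hnr(H)$ has an element of order at least $p^a$.
\end{teoB}

The obstruction is easy to describe. A Galois extension with group $G(p^k)$ gives three Kummer generators $u_1,u_2,u_3$ whose pairwise symbols vanish modulo $p^k$. Their triple symbol then vanishes modulo $p^k$ too. Modulo $p^{\lceil 3k/2\rceil}$ it is still independent of the choice of the generators, it is unramified, and it need not vanish. This is a counterpart in characteristic zero of an idea of Erol and Valloni \cite{EV}. They prove, in characteristic $p\geq5$, that $da_1\wedge da_2\wedge da_3$ is unramified when the pairwise differential symbols of $a_1,a_2,a_3$ vanish, and they apply this to infinitesimal group schemes. To show that our symbol is non-zero we use Peyre's comparison of negligible classes with Chern classes \cite{Peyre}.

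The construction needs three generators. We do not settle the case $n=2$, nor the eight pairs $(p,c)$ excluded in Theorem \ref{thm-universal}.

Section \ref{sec-prelim} collects the background. In Section \ref{sec-symbol} we construct the unramified class, and in Section \ref{sec-general} we prove Theorem \ref{thm-general}. The last section treats the universal groups and some groups close to them.

\begin{notation}
All fields contain $\C$, all valuations are trivial on $\C$, and $\mu_m$ is identified with $\Z/m$ by means of $e^{2\pi i/m}$. We write $\Gal_K$ for the absolute Galois group of $K$. For $u\in K^*$, the Kummer character is $(u):\Gal_K\to\widehat{\Z}$. The cup product of the reductions modulo $m$ of $(u_1),\dots,(u_j)$ is $(u_1,\dots,u_j)_m\in H^j(K,\Z/m)$. If $\rho\in\frac1m\Z$, then $\rho(u_1,\dots,u_j)\in H^j(K,\QZ)$ is its image under the coefficient map $1\mapsto\rho$; it does not depend on $m$. Finally, $\beta:H^j(-,\QZ)\to H^{j+1}(-,\Z)$ is the Bockstein map.
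\end{notation}

\section{Preliminaries}\label{sec-prelim}

A discrete valuation $v$ of $K$, with residue field $\kappa$, gives residue maps $\partial_v:H^j(K,-)\to H^{j-1}(\kappa,-)$. If $u_2,\dots,u_j$ are units, then
\[
\partial_v(u_1,\dots,u_j)_m=v(u_1)\,(\bar u_2,\dots,\bar u_j)_m .
\]
A class is \emph{unramified} if all its residues are zero. If $K/\C$ is retract rational, it has no non-zero unramified class of positive degree \cite{CTO,Mer}.

A \emph{cohomological invariant} of a finite group $H$ attaches a cohomology class of $K$ to every conjugacy class of continuous homomorphisms $\Gal_K\to H$, compatibly with field extensions. An invariant which vanishes on the generic homomorphism, the one given by $\C(V)/\C(V)^H$, is identically zero \cite[Part I, Theorem 12.3]{GMS}.

We shall use the standard formulas $[P_i,P_j]\subset P_{i+j}$ and $P_j=\prod_{i\leq j}\gamma_i^{p^{j-i}}$, where $\gamma_i$ is the lower central series \cite[Chapter VIII, \S1]{HB}.

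\begin{defi}\label{def-groups}
The group $G(m)$ is the set $(\Z/m)^3\times(\Z/m)^3$ with the product
\[
(a,z)(a',z')=\bigl(a+a',\ z+z'+(a_2a_3',\,a_3a_1',\,a_1a_2')\bigr).
\]
The group $\Gamma(m)$ is the set $\Z^3\times(\Z/m)^3$ with the same product. In both groups, $x_i=(e_i,0)$ and $z_i=(0,e_i)$, where $e_1,e_2,e_3$ is the standard basis. The first three coordinates are homomorphisms, denoted by $a_i:G(m)\to\Z/m$ and $A_i:\Gamma(m)\to\Z$.
\end{defi}

We have $[x_2,x_3]=z_1$, $[x_3,x_1]=z_2$ and $[x_1,x_2]=z_3$. The group $\Gamma(m)$ is presented by the generators $x_i$ and the relations saying that their commutators are central and killed by $m$. The group $G(m)$ is its quotient by the central elements $x_i^m$. The last three coordinates show that
\begin{equation}\label{eq-cup}
a_i\cup a_j=0\quad\text{in } H^2(G(m),\Z/m)\qquad (i\neq j).
\end{equation}
The profinite completion of $\Gamma(m)$ is $\widehat\Gamma(m)=G(m)\times_{(\Z/m)^3}\widehat{\Z}^3$. Since $\Gamma(m)$ is finitely generated and virtually abelian, it is good in the sense of Serre \cite[I.2.6]{Serre}. Hence $\Gamma(m)$ and $\widehat\Gamma(m)$ have the same cohomology with coefficients in $\QZ$.

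For a finite group $H$, let $\Ch(H)\subset H^4(H,\Z)$ be generated by the second Chern classes of the irreducible representations and by the products of two first Chern classes. The next lemma is contained in \cite{Peyre} (see also \cite{Totaro}); we recall the short argument.

\begin{lem}\label{lem-negligible}
Suppose that $H$ acts freely on $V$ outside a closed subset of codimension at least three. If $\eta\in H^3(H,\QZ)$ has zero image in $H^3(\C(V)^H,\QZ)$, then $\beta\eta\in\Ch(H)$.
\end{lem}
\begin{proof}
Let $X$ be the quotient of the free locus, so that $H^4(X,\Z)=H^4(H,\Z)$. The class $\eta$ vanishes outside a divisor $D\subset X$. Let $\Sigma$ be the singular locus of $D$. On $X\setminus\Sigma$, the class $\eta$ is the Gysin image of a class in $H^1(D\setminus\Sigma,\QZ)$. The Bockstein of the latter is the first Chern class of an algebraic line bundle of finite order. So $\beta\eta$ is algebraic on $X\setminus\Sigma$, and hence on $X$.

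The class of a subvariety $Z$ of codimension two is $-c_2(\mathcal O_Z)$. Moreover $K_0(X)$ is a quotient of $K_0^H(V)$, which is the representation ring of $H$. Thus $\beta\eta\in\Ch(H)$.
\end{proof}

\section{The unramified triple symbol}\label{sec-symbol}

In this section $k\geq1$ is fixed and $N=\lceil 3k/2\rceil$.

\begin{lem}\label{lem-symbol}
Let $u_1,u_2,u_3\in K^*$ satisfy $(u_i,u_j)_{p^k}=0$ for $i\neq j$. Then the class $p^{-N}(u_1,u_2,u_3)$ depends only on the images of the $u_i$ in $K^*/K^{*p^k}$, and it is unramified.
\end{lem}
\begin{proof}
Multiplying $u_1$ by $w^{p^k}$ adds $p^{k-N}(w,u_2,u_3)$. This is zero, because $N-k\leq k$ and $(u_2,u_3)_{p^k}=0$. The same applies to $u_2$ and $u_3$.

Let $v$ be a discrete valuation. Symbols are alternating, since $-1$ has roots of every order. So a multiplicative change of the $u_i$ by a matrix in $\operatorname{SL}_3(\Z)$ preserves both the hypothesis and the triple symbol. We may therefore assume $v(u_2)=v(u_3)=0$. With $d=v(u_1)$, the residue is
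\[
d\,p^{-N}(\bar u_2,\bar u_3).
\]
We have $(\bar u_2,\bar u_3)_{p^k}=0$ by specialization. Thus the residue vanishes if $d$ is divisible by $p^{N-k}=p^{\lceil k/2\rceil}$.

Otherwise let $p^j$ be the exact power of $p$ dividing $d$, so that $j\leq\lfloor k/2\rfloor$. For $i=2,3$, the residue of $(u_1,u_i)_{p^k}=0$ gives $d(\bar u_i)_{p^k}=0$. Since all roots of unity are present, $\bar u_i=w_i^{p^{k-j}}$ for some $w_i$. The residue is then an integer multiple of $p^{2k-j-N}(w_2,w_3)$. This is zero, as $2k-j\geq N$.
\end{proof}

Let $H$ be a finite group with a homomorphism $\pi:H\to G(p^k)$. Given $\varphi:\Gal_K\to H$, choose $u_i\in K^*$ with $a_i\pi\varphi=(u_i)_{p^k}$, and set
\[
\theta(\varphi)=p^{-N}(u_1,u_2,u_3)\in H^3(K,\QZ).
\]

\begin{pro}\label{pro-theta}
If $p^b\theta(\varphi)\neq0$ for some field $K$ and some $\varphi$, then $\Hnr(H)$ has an element of order at least $p^{b+1}$.
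\end{pro}
\begin{proof}
By (\ref{eq-cup}) and Lemma \ref{lem-symbol}, $\theta$ is a cohomological invariant of $H$ with unramified values, killed by $p^N$. Its generic value lies in $\Hnr(H)$. If this value were killed by $p^b$, the invariant $p^b\theta$ would be identically zero.
\end{proof}

\section{Finite $p$-groups with a large quotient of class two}\label{sec-general}

To apply Proposition \ref{pro-theta} we need one homomorphism on which $\theta$ does not vanish. We take it from a subgroup of class two, by means of the following statement.

\begin{claim}
Let $r\geq\delta$. There are a field $K$, elements $w_1,w_2,w_3\in K^*$ and a continuous homomorphism $\varphi:\Gal_K\to\widehat\Gamma(p^r)$ such that $A_i\varphi=(w_i)$ and
\[
p^{-r-\delta}(w_1,w_2,w_3)\neq0 .
\]
\end{claim}

\begin{teo}\label{thm-general}
Let $H$ be a finite $p$-group of length at most $c$ which surjects onto $G(p^k)$, and set
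\[
a=\lceil 3k/2\rceil-c-\lfloor c/3\rfloor+2-\delta .
\]
If $a\geq1$, then $\Hnr(H)$ has an element of order at least $p^a$.
\end{teo}
\begin{proof}
Set $N=\lceil 3k/2\rceil$, $s=\lfloor c/3\rfloor$ and $r=c-1-2s$, so that
\begin{equation}\label{eq-a}
a=N-3s-r-\delta+1 .
\end{equation}
We first check that $r\geq\delta$. The non-trivial element $z_1^{p^{k-1}}$ lies in $P_{k+1}(G(p^k))$, so $k\leq c-1$. Hence $1\leq a\leq\lfloor c/2\rfloor-s+1-\delta$, which gives $r\geq2\delta-1\geq\delta$.

Let $\pi:H\to G(p^k)$ be the surjection. Lift $x_i$ to $h_i\in H$ and put $g_i=h_i^{p^s}\in P_{s+1}(H)$. Then
\[
[[g_i,g_j],g_l]\in P_{3s+3}(H)=1,\qquad [g_i,g_j]^{p^r}\in P_{2s+2+r}(H)=1 .
\]
Therefore $x_i\mapsto g_i$ defines a homomorphism $\psi:\widehat\Gamma(p^r)\to H$, and $a_i\pi\psi$ is the reduction of $p^sA_i$ modulo $p^k$.

Let $\varphi$ be as in the Claim. We may compute $\theta(\psi\varphi)$ with $u_i=w_i^{p^s}$. By (\ref{eq-a}),
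\[
p^{a-1}\theta(\psi\varphi)=p^{a-1+3s-N}(w_1,w_2,w_3)=p^{-r-\delta}(w_1,w_2,w_3)\neq0 .
\]
Proposition \ref{pro-theta} finishes the proof.
\end{proof}

\subsection{Proof of the claim}

Write $m=p^r$, $G=G(m)$ and $\Gamma=\Gamma(m)$. We construct a class of $G$ which is not a combination of Chern classes, and which becomes a multiple of the triple symbol over every field.

Let $B=\langle x_1\rangle\times\langle z_1\rangle\cong(\Z/m)^2\subset G$. Let $y,t\in H^2(B,\Z)$ be the first Chern classes of the two coordinate characters. By the K\"unneth formula, $H^4(B,\Z)$ is a free $\Z/m$-module with basis $y^2,yt,t^2$.

\begin{lem}\label{lem-xi}
There is a class $\xi\in H^3(G,\QZ)$ such that:
\begin{description}
\item[i)] the restriction of $\beta\xi$ to $B$ is $\pm yt+\lambda y^2$, for some $\lambda\in\Z/m$;
\item[ii)] the pull back of $\xi$ to $\Gamma$ is $\rho A_1A_2A_3$, for some $\rho\in m^{-2}\Z$.
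\end{description}
\end{lem}
\begin{proof}
Embed $\langle z_1,z_2,z_3\rangle$ in $T=(S^1)^3$ as the $m$-torsion subgroup. Pushing out, we get central extensions
\[
1\to T\to\widetilde G\to(\Z/m)^3\to1,\qquad 1\to T\to\widetilde\Gamma\to\Z^3\to1,
\]
with $G\subset\widetilde G$ and $\Gamma\subset\widetilde\Gamma$. Consider the spectral sequence
\[
E_2^{i,j}=H^i\bigl((\Z/m)^3,H^j(BT,\QZ)\bigr)\Rightarrow H^{i+j}(B\widetilde G,\QZ).
\]
Its odd rows vanish, and it is a module over the corresponding integral spectral sequence. Let $t_1,t_2,t_3$ be the standard basis of $H^2(BT,\Z)$. Below, $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$. Up to a common sign, $d_3t_i$ is the integral Bockstein of $a_ja_l$.

Let $\iota:\Z/m\to\QZ$ send $1$ to $1/m$, and let $b$ be the Bockstein with coefficients in $\Z/m$. Put
\[
\epsilon=\sum_i\iota(a_i)\,t_i\in E_3^{1,2}.
\]
Since $b$ is a derivation,
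\[
\sum a_i\,b(a_ja_l)=-2\sum b(a_i)\,a_ja_l=-2\,b(a_1a_2a_3).
\]
Moreover $\iota b=0$, because this map factors through rational cohomology. So $d_3\epsilon=0$, and $\epsilon$ is represented by a class $\tilde\xi\in H^3(B\widetilde G,\QZ)$. Let $\xi$ be its restriction to $G$.

On the subgroup $\langle x_1\rangle\times T$ of $\widetilde G$, naturality shows that $\tilde\xi$ is the sum of $\iota(a_1)t_1$ and a class pulled back from $\langle x_1\rangle$. Restricting to $B$ and applying $\beta$ gives \textbf{i)}.

The classes $d_3t_i$ are torsion, so they vanish in $H^3(\Z^3,\Z)$. Thus $t_i$ extends to a class $\ell_i\in H^2(B\widetilde\Gamma,\Z)$. On $B\widetilde\Gamma$, the difference $\tilde\xi-\sum_i\frac1mA_i\ell_i$ has zero image in $E^{1,2}_\infty$, so it comes from $H^3(\Z^3,\QZ)$. It follows that the pull back of $\xi$ to $\Gamma$ is the image of a rational class. As $H^3(\Gamma,\Q)=\Q\cdot A_1A_2A_3$, it equals $\rho A_1A_2A_3$ with $\rho\in\Q$.

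The commuting elements $x_1,x_2^m,x_3^m$ define a map $\Z^3\to\Gamma$. Its composition with $\Gamma\to G$ factors through $\Z$, so it kills $\xi$. It sends $A_1A_2A_3$ to $m^2$ times a generator of $H^3(\Z^3,\Z)$. Hence $m^2\rho\in\Z$, which is \textbf{ii)}.
\end{proof}

\begin{lem}\label{lem-detect}
Let $H'\to G$ be a homomorphism of finite groups, and let $h$ be an integer such that the pull back of $h\beta\xi$ is not in $\Ch(H')$. Then there are a field $K$, elements $w_i\in K^*$ and a homomorphism $\varphi':\Gal_K\to H'$ with $a_i\varphi'=(w_i)_m$ and
\[
hm^{-2}(w_1,w_2,w_3)\neq0 .
\]
\end{lem}
\begin{proof}
Take $K=\C(V)^{H'}$, with $V$ as in Lemma \ref{lem-negligible}, and let $\varphi'$ be the generic homomorphism. By that lemma, $h\xi$ has non-zero image in $H^3(K,\QZ)$. Choose $w_i$ with $a_i\varphi'=(w_i)_m$. The characters $(w_i)$ lift $\Gal_K\to G$ to $\widehat\Gamma(m)$. The equality in Lemma \ref{lem-xi}.\textbf{ii)} holds on $\widehat\Gamma(m)$, by goodness. So the image of $h\xi$ is $h\rho(w_1,w_2,w_3)$, and this is an integer multiple of $hm^{-2}(w_1,w_2,w_3)$.
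\end{proof}

\begin{lem}\label{lem-chern}
For every class in $\Ch(G)$, the coefficient of $yt$ in its restriction to $B$ is killed by $2$.
\end{lem}
\begin{proof}
Characters of $G$ are trivial on $z_1$. So a product of two first Chern classes restricts to a multiple of $y^2$.

Let $R$ be an irreducible representation of dimension $d$. We write eigenvalues additively, as elements of $\Z/m$. The element $z_1$ acts by a scalar $\nu$. It is a commutator, so its determinant is trivial and $d\nu=0$. If $\mu_1,\dots,\mu_d$ are the eigenvalues of $x_1$, then the Chern roots of $R|_B$ are $\mu_iy+\nu t$. The coefficient of $yt$ in $c_2(R)$ is therefore $(d-1)\nu\sum_i\mu_i$.

The commutators $[x_1,g]$, for $g\in G$, act by scalars which form a subgroup $C\subset\Z/m$. The multiset of the $\mu_i$ is stable under translation by $C$. Also $R(x_1)^{|C|}$ commutes with $R(G)$, so it is a scalar. Hence the $\mu_i$ run through the single coset $\mu_1+C$, each value occurring equally often. Twice the sum of the elements of $C$ is zero, so $2\sum_i\mu_i=2d\mu_1$. This is killed by $\nu$.
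\end{proof}

We can now conclude. By Lemma \ref{lem-xi}.\textbf{i)}, the coefficient of $yt$ in $p^{r-\delta}\beta\xi$ has order $p^\delta>2$. By Lemma \ref{lem-chern}, this class is not in $\Ch(G)$. Lemma \ref{lem-detect}, with $H'=G$ and $h=p^{r-\delta}$, gives $\varphi'$ and $w_i$ with $p^{-r-\delta}(w_1,w_2,w_3)\neq0$. Together, $\varphi'$ and the characters $(w_i)$ define the required map to $\widehat\Gamma(p^r)$. This proves the Claim. \qed

\section{The universal $p$-groups $U_{n,c}$}\label{sec-universal}

We begin by checking that the obstruction of degree two is absent.

\begin{pro}\label{pro-B0}
$B_0(U_{n,c})=0$ for all $n$ and $c$.
\end{pro}
\begin{proof}
Let $f_1,\dots,f_n$ be a basis of $F=F_n$, and write $P_i=P_i(F)$. If $y\in P_{c-1}$ and $g\in F$, then $[y,g]^p\equiv[y^p,g]\equiv1$ modulo $[P_c,F]$. By induction on $c$, it follows that $P_{c+1}$ is generated by $[P_c,F]$ and the $f_i^{p^c}$. These powers are central modulo $[P_c,F]$ and independent modulo $[F,F]$. Hence $P_{c+1}\cap[F,F]=[P_c,F]$.

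By Hopf's formula, $H_2(U_{n,c},\Z)$ is then generated by classes of commuting pairs. The group $B_0$ is the annihilator of these classes in $H^2(U_{n,c},\QZ)$ \cite{Bog}, so it is zero.
\end{proof}

An induction on $j\geq2$ shows that every $(a,z)\in P_j(G(p^k))$ has $a$ divisible by $p^{j-1}$ and $z$ divisible by $p^{j-2}$. So $G(p^k)$ has length $k+1$, and for $n\geq3$ and $c\geq 2$ there is a surjection
\begin{equation}\label{eq-surj}
U_{n,c}\to G(p^{c-1}),
\end{equation}
which sends the first three generators to $x_1,x_2,x_3$.

For $c=3$ the number $a$ of Theorem \ref{thm-general} is not positive, and we need a separate computation. Let $H'$ be the quotient of $U_{3,3}$ by the central elements $f_i^{p^2}$. It still maps onto $G(p^2)$. Put $x=f_1$ and $z=[f_2,f_3]$. The commutator $[x,z]$ is central and killed by $p$. So, for $p$ odd, $(xz)^p=x^pz^p$, and both $x$ and $xz$ are killed by $p^2$.

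\begin{lem}\label{lem-three}
Let $p\geq5$. Every class in $\Ch(H')$ has the same pull back along the two maps $\Z/p^2\to H'$ given by $1\mapsto x$ and $1\mapsto xz$.
\end{lem}
\begin{proof}
First Chern classes have the same pull back, because $z$ is a commutator. Let $R$ be irreducible. For $h\in\{x,xz\}$, write the eigenvalues of $R(h)$ additively in $\Z/p^2$, and let $S(h)$ be the sum of their squares. Since $p$ is odd, Newton's identity reduces the lemma to $S(x)=S(xz)$.

The subgroup $P_2(H')$ is abelian. So $R$ is induced from a linear character $\chi$ of a subgroup $J\supset P_2(H')$ \cite[Theorem 6.22]{Isaacs}. Then $J$ is normal, it contains $z$, and $E=H'/J$ is elementary abelian.

An element $g\in E$ acts on $\Hom(J,\QZ)$ with $g^p=1$ and $(g-1)^3=0$, because $H'$ has class at most three. Thus
\[
1+g+\dots+g^{p-1}=p+\tbinom p2(g-1)+\tbinom p3(g-1)^2 .
\]
For $p\geq5$, the right hand side is $p$ times an invertible operator. The left hand side is killed by $g-1$. Hence $p(g-1)=0$, both sides equal $p$, and
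\begin{equation}\label{eq-norm}
p(\chi^g-\chi)=0,\qquad \sum_{g\in E}\chi^g=|E|\,\chi .
\end{equation}
We record one consequence:
\begin{equation}\label{eq-small}
p\chi(z)=0\quad\text{if } |E|\leq p .
\end{equation}
Indeed, in this case the invariant character $p\chi$ extends to $H'$, as $E$ is cyclic.

Suppose $x\in J$. The eigenvalues of $R(h)$ are the $\chi^g(h)=\chi(h)+\varepsilon_g$. By (\ref{eq-norm}), $\varepsilon_g^2=0$ and $\sum_g\varepsilon_g=0$. So $S(h)=|E|\chi(h)^2$, and
\[
S(xz)-S(x)=|E|\,\chi(z)\bigl(2\chi(x)+\chi(z)\bigr).
\]
This is zero if $|E|\geq p^2$, and it is zero by (\ref{eq-small}) otherwise.

Suppose $x\notin J$. The eigenvalues of $R(h)$ are all the solutions $\mu$ of $p\mu=\chi^g(h^p)$, for $g\in E/\langle x\rangle$. For each $g$, the squares of the $p$ solutions add up to $p\mu^2$. Write $\chi^g(x^p)=p\mu_g$. Then $\chi^g((xz)^p)=p(\mu_g+\chi(z))$, and
\[
S(xz)-S(x)=p\,\chi(z)\sum_{g\in E/\langle x\rangle}\bigl(2\mu_g+\chi(z)\bigr).
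\]
If $|E|=p$, this is zero by (\ref{eq-small}). The commutators $[x^p,g]$ are central, so $\mu_g$ modulo $p$ is an affine function of $g$. If $|E|\geq p^2$, we are summing an affine function over a non-zero $\mathbb F_p$-vector space, and the sum is zero modulo $p$.
\end{proof}

\begin{teo}\label{thm-universal}
Let $n\geq 3$ and $c\geq 2$. If $p=3$, assume $c\neq 3$. If $p=2$, assume $c=8$ or $c\geq 10$. Then $\Hnr(U_{n,c})\neq 0$, and this group has an element of order at least $p^{\lfloor c/2\rfloor-\lfloor c/3\rfloor+1-\delta}$.

In particular, for $p\geq 5$ and $n\geq 3$, the field $\C(V)^{U_{n,c}}$ is retract rational if and only if $c=1$.
\end{teo}
\begin{proof}
Apply Theorem \ref{thm-general} to (\ref{eq-surj}). With $k=c-1$, we find
\[
a=\lfloor c/2\rfloor-\lfloor c/3\rfloor+1-\delta .
\]
For $p$ odd this is positive when $c\geq 2$ and $c\neq3$. For $p=2$ it is positive when $c=8$ or $c\geq10$.

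There remains the case $c=3$, $p\geq5$. Let $\xi$ be the class of Lemma \ref{lem-xi} for $m=p^2$. The elements $x$ and $xz$ of $H'$ map to $x_1$ and $x_1z_1$ in $B$. So the two pull backs of $p\beta\xi$ to $H^4(\Z/p^2,\Z)=\Z/p^2$ are $p\lambda$ and $p(\lambda\pm1)$. They are different, and Lemma \ref{lem-three} shows that $p\beta\xi\notin\Ch(H')$. Lemma \ref{lem-detect} gives $\varphi':\Gal_K\to H'$ and $w_i$ with $p^{-3}(w_1,w_2,w_3)\neq0$.

The kernel of $U_{3,3}\to H'$ maps isomorphically onto the kernel of the map $(\Z/p^3)^3\to(\Z/p^2)^3$ between the abelianizations. Hence
\[
U_{3,3}=H'\times_{(\Z/p^2)^3}(\Z/p^3)^3,
\]
and the characters $(w_i)_{p^3}$ lift $\varphi'$ to $U_{3,3}$. Let $\varphi$ be the composition of this lift with the map $U_{3,3}\to U_{n,3}$ given by the first three generators. Here $k=2$ and $N=3$, so $\theta(\varphi)=p^{-3}(w_1,w_2,w_3)\neq0$. Proposition \ref{pro-theta} applies.

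Finally, $U_{n,1}$ is abelian, so its fields of invariants are rational \cite{Fischer}.
\end{proof}

When the length is large, the obstruction survives the addition of many relations.

\begin{cor}\label{cor-quotients}
Let $p$ be any prime and let $n\geq3$. In each of the following cases $\Hnr(H)\neq0$, and so $H$ has no generic Galois extension over $\C$.
\begin{description}
\item[i)] $H=U_{n,c}/W$, where $c\geq19$ and $W$ is any subgroup of $P_c(U_{n,c})$.
\item[ii)] $H=F_n/\gamma_{d+1}(F_n)F_n^{p^l}$ is the free nilpotent group of class $d\geq2$ and exponent $p^l$, where $l\geq8d+2$.
\end{description}
\end{cor}
\begin{proof}
The integer $a$ in Theorem \ref{thm-general} satisfies $a\geq(9k-8c)/6$. In case \textbf{i)}, the group $H$ surjects onto $U_{n,c-1}$. So we may take $k=c-2$, and $a\geq(c-18)/6>0$.

In case \textbf{ii)}, the length of $H$ is at most $l+d-1$. The exponent of $G(p^{l-1})$ divides $p^l$. So we may take $k=l-1$, and $a\geq(l-8d-1)/6>0$.
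\end{proof}

\end{document}
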